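# Saturation for products of symplectic characters under repetition of rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The saturation theorem of Knutson and Tao is false for the symplectic groups. We show that it reappears if the columns of the shapes are stretched instead of the rows, that is, if every part is repeated $M$ times and the rank is multiplied by $M$. For arbitrary shapes we prove saturation with factor 2. We prove it with factor 1, in every rank, provided that no shape has two columns of the same odd length. Corresponding theorems follow for the restriction from $\mathrm{Sp}(2l_1+2l_2)$ to $\mathrm{Sp}(2l_1)\times \mathrm{Sp}(2l_2)$.

## 1. Introduction

We study which irreducible characters occur in a product of two irreducible characters of $\mathrm{Sp}(2n)$. For the general linear groups the answer is unchanged when all three shapes are dilated [12], so that it is given by linear inequalities. An identity of Krattenthaler [13, (3.14)] shows how far this is from being true for the symplectic groups. A special case reads

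$$
sp_{2n}\big((c^n)\big)\cdot sp_{2n}\big((c^{n-r},(c-1)^r)\big)=\sum_{\substack{\nu\subseteq((2c)^n)\\ \operatorname{oddrows}(\nu)=r}}sp_{2n}(\nu). \tag{1.1}
$$

For $r=0$ this imposes $n$ parity conditions on $\nu$, and doubling the shapes erases all of them.

However, the number of odd rows equals $\nu_1'-\nu_2'+\nu_3'-\cdots$, which is a *linear* function of the column lengths. Hence the condition in (1.1) is unchanged when the columns and the rank are multiplied by a common factor. Our purpose is to show that this is a general phenomenon. There are three results.

First, in Theorem 1, we prove saturation for products of symplectic characters with respect to this operation. The factor is 2 for arbitrary shapes, and it is 1 if no odd column length is repeated within a shape. No stable range is assumed.

Secondly, in Theorem 2, we prove saturation in the usual sense for the restriction from $\mathrm{Sp}(2l_1+2l_2)$ to $\mathrm{Sp}(2l_1)\times\mathrm{Sp}(2l_2)$. This is the kind of decomposition that was left untreated in [13]. Again the factor is 2 in general, and it is 1 for a class of weights that contains all regular ones.

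Finally, Theorem 3 is a simple Pfaffian test for occurrence that applies to all shapes.

We expect that the hypothesis on odd columns is unnecessary, but we have not been able to remove it.

The proof of Theorem 1 has two parts. In the first, reduction modulo a large prime extracts a "root" from any invariant whose leading monomial is a perfect power. In the second we construct such an invariant. The only obstruction is a limit configuration consisting of two summands of odd size, and we remove it by means of a non-split extension of one summand by the other.

Section 2 fixes notation and recalls a duality for symplectic characters. The results are stated in Section 3 and proved in Sections 4, 5 and 6. Section 7 contains applications. The facts that we quote from algebraic geometry are collected in the Appendix.

## 2. Symplectic characters and their duality

For a partition $\lambda$ with at most $n$ parts, let $sp_{2n}(\lambda)=sp_{2n}(\lambda;\mathbf x)$ be the irreducible character of $\mathrm{Sp}(2n,\mathbb C)$ with highest weight $\lambda$. We write $\lambda'$ for the conjugate partition, and $\lambda^{[M]}$ for the partition in which every part of $\lambda$ is repeated $M$ times. Thus $(\lambda^{[M]})'=M\lambda'$.

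Define $c_n$ and $b$ by

$$
sp_{2n}(\lambda)\,sp_{2n}(\mu)=\sum_\nu c_n(\lambda,\mu,\nu)\,sp_{2n}(\nu),
$$

$$
sp_{2l_1+2l_2}(\kappa;\mathbf y_1,\mathbf y_2)=\sum_{\alpha,\beta}b(\kappa;\alpha,\beta)\,sp_{2l_1}(\alpha;\mathbf y_1)\,sp_{2l_2}(\beta;\mathbf y_2).
$$

For $\lambda\subseteq(k^n)$ put $\hat\lambda=(n-\lambda'_k,\dots,n-\lambda'_1)$. The dual Cauchy identity for the symplectic groups (see [6, 7]) is

$$
\prod_{i=1}^n\prod_{c=1}^k(x_i+x_i^{-1}+y_c+y_c^{-1})=\sum_{\lambda\subseteq(k^n)}sp_{2n}(\lambda;\mathbf x)\,sp_{2k}(\hat\lambda;\mathbf y). \tag{2.1}
$$

If we split $\mathbf y$ into two groups and compare coefficients, we obtain

$$
b(\hat\nu;\hat\lambda,\hat\mu)=c_n(\lambda,\mu,\nu), \tag{2.2}
$$

where $\hat\lambda,\hat\mu,\hat\nu$ are formed with $k=l_1,\ l_2,\ l_1+l_2$, respectively. If we split $\mathbf y$ into three groups, of sizes $k_1,k_2,k_3$, and take the coefficient of the trivial character in $\mathbf x$, we obtain

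$$
sp_{2k}\big((n^k);\mathbf y_1,\mathbf y_2,\mathbf y_3\big)=\sum_{\lambda,\mu,\nu} c_n(\lambda,\mu,\nu)\,sp_{2k_1}(\hat\lambda;\mathbf y_1)\,sp_{2k_2}(\hat\mu;\mathbf y_2)\,sp_{2k_3}(\hat\nu;\mathbf y_3). \tag{2.3}
$$

We abbreviate a triple of partitions by $\boldsymbol\lambda=(\lambda^{(1)},\lambda^{(2)},\lambda^{(3)})$, and call it *even* or *odd* according to its total number of cells. Let $\mathcal C_n$ be the set of triples of partitions with at most $n$ parts such that $c_{Mn}(\boldsymbol\lambda^{[M]})\ne0$ for some $M\ge1$.

Triples are added part by part, which amounts to taking the union of their columns. Multiplication of invariant sections on a product of three flag varieties gives the familiar implication

$$
c_n(\boldsymbol\lambda_1)\ne0\ \text{ and }\ c_n(\boldsymbol\lambda_2)\ne0\quad\Longrightarrow\quad c_n(\boldsymbol\lambda_1+\boldsymbol\lambda_2)\ne0. \tag{2.4}
$$

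## 3. Saturation theorems

We begin with products.

**Theorem 1.** *Let $\lambda,\mu,\nu$ be partitions with at most $n$ parts, and suppose that $c_{Mn}(\lambda^{[M]},\mu^{[M]},\nu^{[M]})\ne0$ for some $M\ge1$. Then*

$$
c_{2n}(\lambda^{[2]},\mu^{[2]},\nu^{[2]})\ne0. \tag{3.1}
$$

*If in addition $|\lambda|+|\mu|+|\nu|$ is even, and none of the three partitions has two columns of the same odd length, then*

$$
c_n(\lambda,\mu,\nu)\ne0. \tag{3.2}
$$

*Remark.* The earlier saturation theorems for the classical groups concern dilation of the rows at fixed rank. Kapovich and Millson [9] obtained the factor 4. Belkale and Kumar [1] and Sam [23] obtained the factor 2 for $\mathrm{Sp}(2n)$, and the factor 1 for $\mathrm{Spin}(2n)$ is the subject of the recent preprint [20].

For the symplectic groups, dilation of the rows cannot give a criterion for occurrence, even under the hypotheses of (3.2). To see this, take $r=0$ and $n$ even in (1.1), and let $\nu$ have even columns and some odd rows.

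For large $n$, the coefficient $c_n(\lambda,\mu,\nu)$ is a Newell–Littlewood number. These numbers are invariant under conjugation of the three shapes, so the two kinds of dilation lead to equivalent statements. Their saturation was conjectured in [5] and proved by Min [16], without any condition on the columns. Theorem 1 says that it is the conjugate form of this statement that persists in finite rank.

Next we consider restrictions. We pad $\kappa,\alpha,\beta$ with zeros to vectors of lengths $l_1+l_2$, $l_1$, $l_2$.

**Theorem 2.** *Suppose that $b(M\kappa;M\alpha,M\beta)\ne0$ for some $M\ge1$. Then $b(2\kappa;2\alpha,2\beta)\ne0$.*

*Suppose in addition that $|\kappa|+|\alpha|+|\beta|$ is even, and that the numbers which occur more than once within one of the three vectors all have the same parity. Then $b(\kappa;\alpha,\beta)\ne0$.*

*Remark.* The last hypothesis is void for regular weights. Saturation for several other pairs of groups is studied in [22, 4]. We are not aware of an earlier saturation theorem for the present pair that is uniform in $l_1$ and $l_2$.

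Our last result covers all shapes. Let $\langle\,,\rangle$ be the symplectic form on $\mathbb C^{2n}$, in coordinates for which the first $n$ basis vectors span a Lagrangian subspace. For $g_1,g_2,g_3\in\mathrm{Sp}(2n)$ let $v_{j,i}$ be the $i$-th column of $g_j$. Let $z$ be a symmetric matrix of indeterminates, indexed by the columns $(j,c)$ of the partitions $\lambda^{(j)}$. Define a skew-symmetric matrix $\Omega$, indexed by their cells $(j,i,c)$, by

$$
\Omega_{(j,i,c),(j',i',c')}=\langle v_{j,i},v_{j',i'}\rangle\; z_{(j,c),(j',c')}.
$$

**Theorem 3.** *We have $c_n(\boldsymbol\lambda)\ne0$ if and only if $\operatorname{Pf}\Omega$ is not identically zero as a function of $g_1,g_2,g_3$ and $z$. Hence non-vanishing can be decided by a randomized algorithm with one-sided error, in time polynomial in $n$ and the number of cells.*

*Remark.* This is an elementary relative of the description of semi-invariants of symmetric quivers by Pfaffians (see [23]). The decision problem was raised in [17], where the parts are given in binary. The use of identity testing follows Pak and Robichaux [21], who applied it to Schubert coefficients.

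## 4. Proof of Theorem 1

We first interpret (2.3) geometrically. Let $F=F_1\oplus F_2\oplus F_3$ be an orthogonal sum of symplectic spaces with $\dim F_j=2k_j$. Put $k=k_1+k_2+k_3$ and $K=\prod_j\mathrm{Sp}(F_j)$. If $LG$ is the Lagrangian Grassmannian of $F$, then $H^0(LG,\mathcal O(n))$ has the character $sp_{2k}((n^k))$.

The big cell of $LG$ is the space of symmetric $k\times k$ matrices $z$, with blocks $z_{jl}$. Its complement is an irreducible divisor, along which the volume form $dz$ has a pole of order $k+1$. The sections of $\mathcal O(n)$ are the polynomials in $z$ with a pole of order at most $n$ along this divisor. We say that they have *level* $n$. They are spanned by the products of at most $n$ minors.

A maximal unipotent subgroup $U$ of $K$ acts by $z\mapsto uzu^T+w$. Here $u$ and $w$ are block diagonal, $u$ is lower unitriangular, and $w$ is symmetric. We give the entry in position $(a,b)$ the multidegree $e_a+e_b$.

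For $k_j\ge\lambda^{(j)}_1$, let $R_n(\boldsymbol\lambda)$ be the space of $U$-invariant polynomials of level $n$ whose multidegree is the vector of column lengths of $\boldsymbol\lambda$. These are the highest weight vectors counted in (2.3), so that

$$
c_n(\boldsymbol\lambda)=\dim R_n(\boldsymbol\lambda). \tag{4.1}
$$

Increasing the $k_j$ can only enlarge $R_n(\boldsymbol\lambda)$, and so by (4.1) it leaves this space unchanged.

By squaring a polynomial we see that $\boldsymbol\lambda\in\mathcal C_n$ implies $\boldsymbol\lambda^{[2]}\in\mathcal C_{2n}$. Since $\boldsymbol\lambda^{[2]}$ has no odd columns, (3.1) follows from (3.2).

For the moment take $k_1=k_2=k_3=m$, and read $j$ modulo 3. Consider the Gauss decompositions

$$
z_{j,j+1}=A_jD_jC_j^T,
$$

with $A_j,C_j$ lower unitriangular and $D_j=\operatorname{diag}(D_{j,1},\dots,D_{j,m})$. The matrices $D_j$ and $N_j=C_{j-1}^{-1}A_j$ are $U$-invariant. A general orbit contains exactly one point with $C_j=1$ and $z_{jj}=0$ for all $j$. Hence every $U$-invariant polynomial is a polynomial in the $D_{j,i}$ and the subdiagonal entries of the $N_j$. Each of these variables is homogeneous for the multigrading.

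We order monomials lexicographically. The $D_{j,i}$ come first, with $D_{j,1}>D_{j,2}>\cdots$. Then come the entries of the $N_j$, read row by row from left to right. We write $\operatorname{in}(f)$ for the leading monomial of $f$.

**Proposition 1.** *Let $f\in R_{Mn}(\boldsymbol\lambda^{[M]})$ be non-zero. If $\operatorname{in}(f)$ is the $M$-th power of a monomial $W$, then $c_n(\boldsymbol\lambda)\ne0$.*

*Remark.* The proof uses an anticanonical section whose leading term makes the volume form logarithmic. This device comes from the theory of Frobenius splitting; see [14, 11].

*Proof. First step: a volume form.* We have

$$
dz=\pm\,\omega\wedge\prod_j dC_j\,dz_{jj},\qquad\text{where}\qquad \omega=\prod_{j,i}D_{j,i}^{2(m-i)}\;dD\,dN. \tag{4.2}
$$

For $1\le a\le m$, let $P_{j,a}$ be the determinant formed from the first $a$ columns of $z_{j,j+1}$ and the first $m-a$ columns of $z_{j,j-1}$. It is a $U$-invariant minor of $z$, and

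$$
P_{j,a}=\pm\,D_{j,1}\cdots D_{j,a}\cdot D_{j-1,1}\cdots D_{j-1,m-a}\cdot\delta_a(N_j),
$$

where $\delta_a$ is the $a\times a$ minor in the lower left corner. Put $\delta=\delta_1\cdots\delta_{m-1}$. The leading monomial of each factor is its diagonal term, so $\operatorname{in}(\delta)$ is the product of all subdiagonal entries.

The product $P=\prod_{j,a}P_{j,a}$ has level $3m$ and contains $D_{j,i}$ to the power $2(m-i)+1$. Therefore

$$
\omega=\pm\operatorname{in}(P)\;d\log D\;d\log N. \tag{4.3}
$$

*Second step: an auxiliary invariant.* We claim that, for large $c$, there is a $U$-invariant polynomial $g$ with $\operatorname{in}(g)=W\operatorname{in}(P)^c$.

For a partition $\alpha$ with at most $m$ parts, let $V_\alpha$ be the space of functions on the lower unitriangular group spanned by the products of left-justified minors of sizes $\alpha'_1,\alpha'_2,\dots$. These spaces contain 1, they satisfy $V_\alpha V_\beta\subseteq V_{\alpha+\beta}$, and they exhaust the polynomial ring.

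If $h$ is a matrix coefficient of the irreducible $\mathrm{GL}(m)$-module of highest weight $\alpha$, then

$$
h(ADC^T)=D^\alpha h_\alpha(A,C)+\text{terms whose exponent in $D$ is smaller in dominance order}.
$$

The map $h\mapsto h_\alpha$ is an isomorphism onto $V_\alpha\otimes V_\alpha$, and it commutes with left translations of $A$ and of $C$. We apply this to the three matrices $z_{j,j+1}$. Suppose that $\phi_j(C^{-1}A)\in V_{\alpha_{j-1}}\otimes V_{\alpha_j}$ for $j=1,2,3$. Then it follows that there is a $U$-invariant polynomial whose leading term with respect to the $D$'s is $\prod_jD_j^{\alpha_j}\phi_j(N_j)$.

Now write $W=\prod_jD_j^{a_j}\psi_j(N_j)$ and $\rho=(m-1,\dots,1,0)$. Take

$$
\phi_j=\psi_j\delta^c,\qquad \alpha_j=a_j+c\big(2\rho+(1^m)\big).
$$

Laplace expansion gives $\delta(C^{-1}A)\in V_\rho\otimes V_\rho$. Moreover, $\psi_j(C^{-1}A)\in V_\gamma\otimes V_\gamma$ for some fixed $\gamma$. For large $c$, all the vectors $\alpha_j-c\rho-\gamma$ are partitions. This proves the claim.

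We may assume that $g$ is homogeneous. Since all spaces involved are defined over $\mathbb Q$, we may also assume that $f$ and $g$ have integer coefficients.

*Third step: extraction of a root.* Let $p\equiv1\pmod M$ be a large prime, and put

$$
\Phi=f^{(p-1)/M}\,g\,P^{\,p-1-c}.
$$

Its leading monomial is $W^p\operatorname{in}(P)^{p-1}$, also modulo $p$. As soon as $p$ exceeds the level of $g$, the polynomial $\Phi$ has level $pn+(p-1)(3m+1)$.

We reduce modulo $p$ and define $\Psi$ by $\operatorname{Tr}(\Phi\,\omega)=\Psi\,\omega$, where $\operatorname{Tr}$ is the Cartier operator in the variables $D,N$ (see Section A1). By (4.3), $\Psi$ is a non-zero homogeneous $U$-invariant rational function with leading monomial $W$. So it has the required multidegree. We show that it is a polynomial of level $n$.

Let $y\in LG$ be a point at which the vector fields from a basis of $\operatorname{Lie}U$ are linearly independent. Let $S$ be a smooth subvariety through $y$, transversal to the orbit and of complementary dimension. Let $t$ be a local equation of the divisor at infinity.

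By (4.2), $\omega$ is the contraction of $dz$ with these vector fields, up to a non-zero constant. Hence $t^{3m+1}\omega$ restricts to a volume form on $S$ near $y$. In particular, the map $(D,N)$ is generically étale on $S$. The form $t^{p(n+3m+1)}\Phi\,\omega$ is regular on $S$, and therefore so is its trace $t^{n+3m+1}\Psi\,\omega$. Thus $t^n\Psi$ is regular on $S$, and by invariance it is regular near $y$.

It remains to check that the points $y$ under consideration fill out $LG$ up to codimension 2. Suppose that $(u,w)\in\operatorname{Lie}U$ vanishes at a point $z$ of the big cell. Then

$$
u_jz_{j,j+1}+z_{j,j+1}u_{j+1}^T=0\qquad(j=1,2,3). \tag{4.4}
$$

If two of the three matrices $z_{j,j+1}$ have Gauss decompositions, this forces $u=0$, and then $w=0$. This settles the big cell.

At infinity it suffices to exhibit one point. The point $\lim_{s\to\infty}(z+s\,aa^T)$ is described by the line through $a$, together with $z$ modulo the matrices $av^T+va^T$. Take $a=(e_1,e_1,e_1)$ and $z$ general. If $(u,w)$ vanishes there, then $ua=0$. Furthermore, (4.4) holds after deleting the first row and column of every block, so that $u=0$. Then $w=av^T+va^T$ for some $v$. Its off-diagonal blocks vanish only if $v_j=c_je_1$ with $c_j+c_l=0$ for all $j\ne l$. Hence $w=0$.

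We have found a non-zero element of $R_n(\boldsymbol\lambda)$ in arbitrarily large characteristic. This space is defined by a fixed system of linear equations over $\mathbb Z$, so it is non-zero in characteristic 0 as well. $\square$

To find a suitable $f$ we use geometric invariant theory. From now on $k_j$ is exactly the number of columns of $\lambda^{(j)}$. Leading monomials are still computed with some fixed $m\ge\max_jk_j$.

To every column of length $h$ we attach the two *labels* $h$ and $2n-h$. A *configuration* consists of a $k$-dimensional subspace $\Lambda\subseteq F$ and of filtrations

$$
0=F_{j,0}\subseteq F_{j,1}\subseteq\dots\subseteq F_{j,2n-1}=F_j
$$

such that the dimension of $\operatorname{gr}_{j,h}=F_{j,h}/F_{j,h-1}$ is the number of labels $h$ of $\lambda^{(j)}$. The configurations form a projective variety $\tilde Y$, on which $\tilde K=\prod_j\mathrm{GL}(F_j)$ acts.

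Let $\iota$ be the involution of $\tilde Y$ that replaces $\Lambda$ by $\Lambda^\perp$ and $F_{j,h}$ by $F_{j,2n-1-h}^\perp$. Its fixed locus is $Y=LG\times K/Q$, where $Q$ is a parabolic subgroup. On $Y$ we have the ample line bundle

$$
L=(\det\Lambda)^{-n}\otimes\bigotimes_{j,\ h<n}(\det\operatorname{gr}_{j,h})^{h-n}.
$$

By the Borel–Weil theorem, restriction to the $U$-fixed flag identifies $H^0(Y,L^M)^K$ with $R_{Mn}(\boldsymbol\lambda^{[M]})$. We call the elements of this space *invariants of degree $M$*. Thus $\boldsymbol\lambda\in\mathcal C_n$ if and only if $Y$ has a semistable point.

Let $\eta=(\eta_{j,h})$ be rational numbers such that

$$
\eta_{j,h}=\eta_{j,2n-h},\qquad \sum_{j,h}\eta_{j,h}\dim\operatorname{gr}_{j,h}=0,\qquad a_{j,h}:=h-\eta_{j,h}\ \text{ is weakly increasing in }h. \tag{4.5}
$$

On $\tilde Y$ we consider the rational line bundle

$$
L_\eta=(\det\Lambda)^{-2n}\otimes\bigotimes_{j,h}(\det\operatorname{gr}_{j,h})^{a_{j,h}}.
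$$

*Its restriction to $Y$ is $L^2$, whatever $\eta$ is.*

By a *subspace* $B$ we shall always mean one of the form $B_1\oplus B_2\oplus B_3$ with $B_j\subseteq F_j$, equipped with the induced filtrations. Put

$$
\begin{aligned}
s_\eta(B)&=\sum_{j,h}a_{j,h}\dim\operatorname{gr}_{j,h}B-2n\dim(\Lambda\cap B)\\
&=\sum_ja_{j,2n-1}\dim B_j-\sum_{j,\ h\le 2n-2}(a_{j,h+1}-a_{j,h})\dim(F_{j,h}\cap B_j)-2n\dim(\Lambda\cap B),
\end{aligned} \tag{4.6}
$$

and write $s=s_0$. A configuration is semistable for $(\tilde K,L_\eta)$ if and only if $s_\eta(B)\ge0$ for all $B$ (see Section A2). We call it *stable* if $s(B)\ge1$ for all $B\ne0,F$.

The second line of (4.6) shows that

$$
s_\eta(B\cap C)+s_\eta(B+C)\le s_\eta(B)+s_\eta(C). \tag{4.7}
$$

The first line shows that

$$
s(B)\equiv\sum_{j,\ h\text{ odd}}\dim\operatorname{gr}_{j,h}B\pmod 2. \tag{4.8}
$$

If a point of $Y$ is an orthogonal direct sum, then the columns of $\boldsymbol\lambda$ are distributed among the summands. So it makes sense to speak of the triple of a summand, and of even and odd summands.

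**Lemma.** *Let $\boldsymbol\lambda$ be even, and let $y\in Y$ be a semistable point whose $K$-orbit is closed in the semistable locus. Suppose that its stabilizer $H$ acts non-trivially on the fibre $L_y$. Then $y$ is an orthogonal sum $y_1\oplus y_2\oplus y_3$, where $y_1$ and $y_2$ are odd and stable, and $y_3$ is semistable, possibly zero.*

*Proof.* Fix Hermitian forms on the $F_j$ that are compatible with the symplectic forms. By the Kempf–Ness theorem we may assume that the moment map of $K$ vanishes at $y$. The moment map of $(\tilde K,L_0)$ has the components

$$
n\,(2\operatorname{pr}_\Lambda-1)_{jj}+\sum_h(n-h)\operatorname{pr}_{j,h},
$$

where $\operatorname{pr}$ denotes orthogonal projection onto $\Lambda$, respectively onto the graded pieces. At a point of $Y$ these components lie in $\mathfrak{sp}(F_j)$, so this moment map also vanishes at $y$. Hence $y$ is a direct sum of stable configurations.

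The algebra of endomorphisms of $y$ is therefore semisimple, and it is closed under the symplectic adjoint $*$. So $H=\{a:a^*a=1\}$ is a product of general linear, symplectic and orthogonal groups. It is generated by its identity component and by reflections $1-2e$, where $e$ is a primitive self-adjoint idempotent.

The identity component acts trivially on $L_y$, because $y$ is semistable. The image of $e$ is a stable orthogonal summand. If its columns have lengths $h_1,\dots,h_r$, then $1-2e$ acts on $L_y$ by

$$
(-1)^{nr+\sum(h_i-n)}=(-1)^{\sum h_i}.
$$

Hence there is an odd stable summand $y_1$. Its complement is odd, so $-1$ acts non-trivially on the line bundle of the complement. The same argument then yields $y_2$. $\square$

*Proof of (3.2).* Let $\boldsymbol\lambda\in\mathcal C_n$ be a counterexample with the least number of columns. The condition on odd columns is inherited by summands. Hence, by (2.4),

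$$
\boldsymbol\lambda\text{ is not a sum of two non-empty even triples in }\mathcal C_n. \tag{4.9}
$$

We shall reach a contradiction by constructing an invariant to which Proposition 1 applies.

*First step: the limit configuration.* Let $\Gamma$ be the lattice of exponents of Laurent monomials in $D,N$. Taking the negative of the exponent of $\operatorname{in}(f)$ defines a valuation $v$ of $\mathbb C(D,N)$ with value group $\Gamma$. Extend it to an algebraic closure $\mathbb K$, and let $\mathcal O$ be the valuation ring. This ring is Henselian, with residue field $\mathbb C$. We are looking for an invariant $f$, of some degree $M\ge1$, with $v(f)\in M\Gamma$.

Let $X$ be the quotient of the semistable locus of $Y$ by $K$. Regarding invariants as elements of $\mathbb K$, we obtain a $\mathbb K$-point of $X$ that lies over the generic point. Since $X$ is projective, it extends to an $\mathcal O$-point. Let $y\in Y$ be a point of the closed orbit over its reduction, and let $H$ be the stabilizer of $y$. Choose an invariant $g$, of degree $q$ say, with $g(y)\ne0$.

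Suppose that $H$ acts trivially on $L_y$. Then $L$ has a non-zero invariant section on the orbit of $y$. By Section A3 it extends to an invariant section on $\{g\ne0\}$. After replacing $g$ by a power, we obtain an invariant $g_1$ of degree $q+1$ with $g_1(y)\ne0$. Then $g_1^q/g^{q+1}$ is a unit of $\mathcal O$, so that

$$
v(g)=q\,\big(v(g_1)-v(g)\big)\in q\Gamma,
$$

and we are done.

Otherwise the Lemma applies, and $y_3=0$ by (4.9). Thus

$$
y=y_1\oplus y_2,\qquad F=F^1\oplus F^2,\qquad\boldsymbol\lambda=\boldsymbol\lambda_1+\boldsymbol\lambda_2,
$$

with both summands odd and stable. Each summand has an odd column, and the length of this column does not occur in the corresponding partition of the other summand. So the summands are not isomorphic, and $H=\{\pm1,\pm\sigma\}$, where $\sigma$ is $-1$ on $F^1$ and $1$ on $F^2$. On $L_y$ the element $-1$ acts trivially, while $\sigma$ acts by $-1$.

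*Second step: two properties of the summands.* We first claim that

$$
\text{for each }j,\text{ no label of }F^1_j\text{ differs by exactly 1 from a label of }F^2_j. \tag{4.10}
$$

Otherwise $\lambda^{(j)}$ has columns of lengths $h$ and $h+1$ that belong to different summands. Exchanging these two columns writes $\boldsymbol\lambda$ as a sum of two even triples.

Both of these lie in $\mathcal C_n$. Indeed, to change the length of one column by 1, we enlarge one member of the filtration by one dimension and shrink its annihilator accordingly. By (4.6) this lowers each $s(B)$ by at most 1. So a stable configuration remains semistable. This contradicts (4.9), and (4.10) follows.

Next let $\Sigma\subseteq Y$ be a Luna slice at $y$ (see Section A3). Let $T^-$ be the $(-1)$-eigenspace of $\sigma$ on $T_y\Sigma$. We claim that

$$
T^-\ne0. \tag{4.11}
$$

For any triple $\boldsymbol\mu$, let $m_{j,h}$ be the number of columns of length $h$ in $\mu^{(j)}$. Define a positive definite quadratic form in these numbers by

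$$
(\boldsymbol\mu,\boldsymbol\mu)=\sum_j\Big(2\big(\textstyle\sum_hm_{j,h}\big)^2+\sum_{h<n}m_{j,h}^2+2m_{j,n}^2\Big).
$$

Let $r_a$ be the number of columns of $\boldsymbol\lambda_a$. We have $\dim Y-\dim K=\dim LG-\dim Q$, and $2\dim Q$ is the sum of the dimensions of $K$ and of a Levi factor of $Q$. For the summand $y_a$, whose stabilizer is finite, this gives

$$
0\le r_a^2-(\boldsymbol\lambda_a,\boldsymbol\lambda_a)-\sum_jm_{j,n}(\boldsymbol\lambda_a).
$$

The same count, applied to the $(-1)$-eigenspaces of $\sigma$, gives

$$
\dim T^-=r_1r_2-(\boldsymbol\lambda_1,\boldsymbol\lambda_2).
$$

Because of their odd columns, the multiplicity vectors of $\boldsymbol\lambda_1$ and $\boldsymbol\lambda_2$ are not proportional. So the Cauchy–Schwarz inequality is strict, and (4.11) follows.

*Third step: a normal direction.* The map $\Sigma/H\to X$ is étale, and $\Sigma\to\Sigma/H$ is finite and surjective. Hence our $\mathcal O$-point of $X$ lifts to a point $y^*\in\Sigma(\mathcal O)$ with reduction $y$. Trivialize $L$ on $\Sigma$ near $y$ by an eigensection of $\sigma$. Then there is an element $\tau\in\mathbb K^*$ such that

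$$
f=\tau^M f(y^*)\quad\text{for every invariant }f\text{ of degree }M. \tag{4.12}
$$

Choose local coordinates on $\Sigma$ at $y$ that are even or odd under $\sigma$. The point $y^*$ lies over the generic point of $X$. By (4.11), therefore, its odd coordinates are not all zero. Let $\varepsilon$ be one of least valuation. Dividing the odd coordinates by $\varepsilon$ and reducing, we obtain a non-zero vector $\xi\in T^-$.

A linear form on $T^-$ is an $H$-invariant element of $T_y^*\Sigma\otimes L_y$. Choose one that does not vanish at $\xi$. By Section A3, after replacing $g$ by a power, there is an invariant $g_1$ of degree $q+1$ which vanishes at $y$ and has a non-zero derivative in the direction $\xi$. It is an odd function on $\Sigma$, so $g_1(y^*)$ is $\varepsilon$ times a unit. By (4.12),

$$
v(\tau\varepsilon)=v(g_1)-v(g)\in\Gamma. \tag{4.13}
$$

It therefore suffices to find an invariant $f$, of some degree $2M$, such that $f(y^*)$ is $\varepsilon^{2M}$ times a unit.

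Let $\chi(t)\in\tilde K$ act by $t$ on $F^1$ and by $1$ on $F^2$. It fixes $y$, and

$$
T_y\tilde Y=T_0\oplus T_{12}\oplus T_{21},
$$

where $\chi$ has the weights $0,-1,1$. The involution $\iota$ exchanges $T_{12}$ and $T_{21}$. Write $\xi=\xi_{12}+\xi_{21}$.

The exponential map of an opposite nilradical identifies $T_y\tilde Y$, equivariantly for $\chi$, with an open neighbourhood of $y$ in $\tilde Y$. Let $y^+$ be the point that corresponds to $\xi_{12}$. It arises from $y$ by applying maps $1+Z$, with $Z\colon F^1\to F^2$, separately to $\Lambda$ and to each of the three filtrations. So $y^+$ induces $y_2$ on the subspace $F^2$ and $y_1$ on the quotient $F/F^2$.

We claim that, for the configuration $y^+$,

$$
s(B)\ge2\quad\text{for every complement }B\text{ of }F^2. \tag{4.14}
$$

Indeed, by (4.6),

$$
s(B)=2n\big(r_1-\dim(\Lambda^+\cap B)\big)+\sum_{j,h}\big(\dim F^1_{j,h}-\dim(F^+_{j,h}\cap B_j)\big),
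$$

and every bracket is non-negative.

Suppose that $s(B)=0$, and write $B$ as the graph of a block diagonal map $Z\colon F^1\to F^2$. Then $y^+=(1+Z)y$, so that $\xi_{12}=Z\cdot y$. Applying $\iota$, we get $\xi=(Z-Z^*)\cdot y$. This vector is tangent to the $K$-orbit, which is impossible for a non-zero vector of $T_y\Sigma$.

Suppose that $s(B)=1$. Then the labels of $B$ are those of $F^1$, except that one label $h$ of some $F_j^1$ is replaced by $h+1$. This requires $h+1$ to be a label of $F_j^2$, contrary to (4.10). Thus (4.14) holds.

*Fourth step: a polarization for which $y^+$ is semistable.* Let $c$ be an odd column. By hypothesis no other column of its partition has the same labels. So the graded pieces that belong to these labels have total dimension 2, and they lie in one of the two summands. For a subspace $B$, let $e_c(B)\in\{0,1,2\}$ be the total dimension of the corresponding graded pieces of $B$. It increases weakly with $B$.

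For odd columns $c$ of $\boldsymbol\lambda_1$ and $d$ of $\boldsymbol\lambda_2$, let $\eta^{c,d}$ be $1$ on the labels of $c$, be $-1$ on the labels of $d$, and be $0$ elsewhere. Then

$$
s_{\eta^{c,d}}=s-e_c+e_d.
$$

Let $\Pi$ be the convex hull of the $\eta^{c,d}$. Only odd labels are moved, and they are moved by at most 1, so every rational point of $\Pi$ satisfies (4.5). We claim that $y^+$ is semistable for $L_\eta$ for some rational $\eta\in\Pi$.

Suppose not. There are only finitely many affine functions $\eta\mapsto s_\eta(B)$. By the duality theorem of linear programming, there is then a finite multiset $\mathcal B$ of subspaces such that

$$
\sum_{B\in\mathcal B}s_\eta(B)<0\quad\text{for all }\eta\in\Pi. \tag{4.15}
$$

By (4.7) this remains true if two incomparable members are replaced by their sum and their intersection. Such a replacement increases $\sum(\dim B)^2$. So we may assume that $\mathcal B$ is a chain.

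For $B\in\mathcal B$, let $B^1$ be its image in $F/F^2=F^1$, and let $B^2=B\cap F^2$. Since the $B^1$ form a chain, we can choose $c$ so that $e_c(B^1)=2$ only if $B^1$ contains all odd graded pieces of $F^1$. Since the $B^2$ form a chain, we can choose $d$ so that $e_d(B^2)=0$ only if all odd graded pieces of $B^2$ vanish. For $\eta=\eta^{c,d}$, the second line of (4.6) gives

$$
s_\eta(B)\ \ge\ \big(s(B^1)-e_c(B^1)\big)+\big(s(B^2)+e_d(B^2)\big), \tag{4.16}
$$

where the brackets are computed in $y_1$ and in $y_2$.

The first bracket equals $-2$ if $B^1=F^1$, and it is non-negative otherwise. This is clear for $B^1=0$. For $B^1\ne0,F^1$, stability gives $s(B^1)\ge1$. If moreover $e_c(B^1)=2$, then $s(B^1)$ is even by (4.8), and hence at least 2.

The second bracket equals $0$ if $B^2=0$, and it is at least 2 otherwise. This is clear for $B^2=F^2$. For $B^2\ne0,F^2$ we have $s(B^2)\ge1$. If moreover $e_d(B^2)=0$, then $s(B^2)$ is again even.

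Thus (4.16) gives $s_\eta(B)\ge0$ unless $B$ is a complement of $F^2$. In that case $s_\eta(B)\ge s(B)-2\ge0$ by (4.14). This contradicts (4.15) and proves the claim.

*Fifth step: conclusion.* Take $\eta$ as in the fourth step. There is a $\tilde K$-invariant section $f$ of some power $L_\eta^M$ with $f(y^+)\ne0$. Its restriction to $Y$ is an invariant of degree $2M$.

The subgroup $\chi$ acts on the fibre of $L_\eta$ at $y$ with weight $s_\eta(F^1)=-2$. In the chart of the third step, $f$ is therefore a polynomial each of whose monomials satisfies

$$
(\text{degree in }T_{12})-(\text{degree in }T_{21})=2M.
$$

The $T_0$-coordinates of $y^*$ lie in the maximal ideal of $\mathcal O$. Its other coordinates are odd functions on $\Sigma$, so after division by $\varepsilon$ they reduce to $\xi_{12}$ and $\xi_{21}$. Hence $f(y^*)/\varepsilon^{2M}$ reduces to a non-zero multiple of $f(y^+)$.

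By (4.12) and (4.13), we have $v(f)=2M\,v(\tau\varepsilon)\in2M\Gamma$. Proposition 1 now gives $c_n(\boldsymbol\lambda)\ne0$, the desired contradiction. $\square$

*Remark.* A pair of odd components that must be joined is also the final obstruction in [16] and in [20], where it is removed by deforming honeycombs and paths, respectively. Restricting invariants from the general linear group is in the spirit of [1]. The hypothesis on odd columns is essential to our fourth step. If the two summands share an odd label, then the weights $\eta^{c,d}$ are not available.

## 5. Proof of Theorem 2

Choose $n$ larger than all entries of $\kappa,\alpha,\beta$. Let $\lambda,\mu,\nu$ be the partitions with $\hat\lambda=\alpha$, $\hat\mu=\beta$ and $\hat\nu=\kappa$. By (2.2), for every $M$,

$$
b(M\kappa;M\alpha,M\beta)=c_{Mn}(\lambda^{[M]},\mu^{[M]},\nu^{[M]}).
$$

So the first assertion is (3.1).

For the second assertion, choose $n$ of the same parity as the repeated entries. Then every repeated column length is even. Moreover,

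$$
|\lambda|+|\mu|+|\nu|=2n(l_1+l_2)-|\kappa|-|\alpha|-|\beta|
$$

is even. Hence (3.2) applies. $\square$

## 6. Proof of Theorem 3

Let $h_{j,c}$ be the length of column $(j,c)$. Inside $\bigotimes_{j,c}\bigwedge^{h_{j,c}}\mathbb C^{2n}$, consider the vectors

$$
\bigotimes_{j,c}\,v_{j,1}\wedge\dots\wedge v_{j,h_{j,c}}. \tag{6.1}
$$

As $g_1,g_2,g_3$ vary, they span the tensor product of the three irreducible modules with highest weights $\lambda^{(j)}$. By complete reducibility, $c_n(\boldsymbol\lambda)\ne0$ if and only if some invariant linear form is non-zero on one of the vectors (6.1).

By the first fundamental theorem for $\mathrm{Sp}(2n)$, the invariant forms are spanned by the complete contractions. Up to sign, such a contraction depends only on the multigraph that it defines on the set of columns. Its value on (6.1) is a non-zero constant times the coefficient of the corresponding monomial in $z$ in $\operatorname{Pf}\Omega$. This proves the criterion.

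For the algorithm, it suffices to let the $g_j$ range over the opposite maximal unipotent subgroup, parametrized as a product of $n^2$ root subgroups. Then $\det\Omega$ is a polynomial of polynomially bounded degree. By the Schwartz–Zippel lemma it can be tested by evaluation at random integers. $\square$

## 7. Applications to eigenvalues and to nearly rectangular shapes

We first turn Theorem 1 into a criterion of Horn type. We say that a skew-Hermitian quaternionic matrix has *spectrum* $(a_1,a_2,\dots)$ if it is conjugate to $i\operatorname{diag}(a_1,a_2,\dots)$ under the compact symplectic group.

**Theorem 4.** *Let $\lambda,\mu,\nu$ be partitions with at most $n$ parts and of even total size, none of which has two columns of the same odd length. Let $l_1\ge\lambda_1$, $l_2\ge\mu_1$ and $l_1+l_2\ge\nu_1$.*

*Then $sp_{2n}(\nu)$ occurs in $sp_{2n}(\lambda)\,sp_{2n}(\mu)$ if and only if there is a skew-Hermitian quaternionic matrix with spectrum $(n-\nu'_c)_{c\le l_1+l_2}$ whose two diagonal blocks have the spectra $(n-\lambda'_c)_{c\le l_1}$ and $(n-\mu'_c)_{c\le l_2}$.*

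*This condition is a finite system of homogeneous linear inequalities in $n$ and the column lengths, which depends only on $l_1$ and $l_2$.*

*Proof.* Some dilation of $b(\hat\nu;\hat\lambda,\hat\mu)$ is non-zero if and only if the projection of the coadjoint orbit of $\hat\nu$ contains $(\hat\lambda,\hat\mu)$. The triples with this property form a rational polyhedral cone, whose inequalities are determined in [2]. Now apply (2.2) and (3.2). $\square$

By (4.1), the coefficient $c_n(\lambda,\mu,\nu)$ increases weakly with $n$. So, for the triples of Theorem 4, the least rank in which $\nu$ occurs, if there is one, is obtained by rounding up a convex piecewise linear function of the column lengths.

We conclude with the question in [13] of extending Okada's restriction formulas [19] from rectangles to nearly rectangular shapes. For the symplectic groups and a shortened column, this needs only (2.2). Take $n=c$ and $\nu=(r)$, and apply the symplectic Pieri rule [24]. We obtain

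$$
sp_{2l_1+2l_2}\big((c^{\,l_1+l_2-r},(c-1)^r);\mathbf y_1,\mathbf y_2\big)=\sum_{\alpha\subseteq(c^{l_1}),\ \beta\subseteq(c^{l_2})}a_r(\alpha,\beta)\;sp_{2l_1}(\alpha;\mathbf y_1)\,sp_{2l_2}(\beta;\mathbf y_2).
$$

Here $a_r(\alpha,\beta)$ is the number of partitions that arise from both $(c-\alpha_{l_1},\dots,c-\alpha_1)$ and $(c-\beta_{l_2},\dots,c-\beta_1)$ by removing a vertical strip, the two strips having $r$ cells together.

## Appendix

### A1. The Cartier operator

On a smooth variety over a perfect field of characteristic $p$, there is an additive operator $\operatorname{Tr}$ on rational forms of top degree with the following properties (see [3, Section 1.3]).

It satisfies $\operatorname{Tr}(f^p\alpha)=f\operatorname{Tr}(\alpha)$. It takes regular forms to regular forms, and it commutes with pull-back under generically étale maps. In coordinates,

$$
\operatorname{Tr}(x^a\,d\log x_1\cdots d\log x_d)=x^{a/p}\,d\log x_1\cdots d\log x_d
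$$

if $p$ divides all exponents, and the trace is 0 otherwise.

### A2. Stability of configurations

For $\eta$ as in (4.5), some $\tilde K$-invariant section of a positive power of $L_\eta$ is non-zero at a given configuration if and only if $s_\eta(B)\ge0$ for all subspaces $B$. This is the Hilbert–Mumford criterion for a product of Grassmannians [18, Chapter 4]; see also [10].

By the theorem of Kempf and Ness [8; 18, Chapter 8], a semistable orbit is closed in the semistable locus if and only if it contains a zero of the moment map. For $(\tilde K,L_0)$ this means that the configuration is a direct sum of stable ones with $s=0$, where arbitrary dimensions and labels are allowed for the summands. A homomorphism between two such summands is zero or an isomorphism.

### A3. Invariant sections and slices

Let $K$ be reductive, let $L$ be an ample $K$-linearized line bundle on a smooth projective variety $Y$, and let $g$ be an invariant section of a positive power of $L$. Then $\{g\ne0\}$ is affine, so taking invariant sections over it is an exact functor.

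Suppose that the orbit of $y$ is closed in $\{g\neq 0\}$, with stabilizer $H$. Then every $H$-invariant element of $L_y$ is the value of an invariant section of $L$ on $\{g\ne0\}$. Likewise, every $H$-invariant conormal vector to the orbit with values in $L_y$ is the derivative of an invariant section that vanishes on the orbit.

If $H$ is finite, Luna's theorem [15] provides a smooth affine $H$-stable subvariety $\Sigma$ through $y$, such that $T_y\Sigma$ is complementary to the tangent space of the orbit and the map from $\Sigma/H$ to the quotient of $Y$ is étale.
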